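\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{Def}{Definition}

\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\Lp}{\mathcal{L}_{\rm plane}}
\newcommand{\St}{\mathcal{S}_t}
\newcommand{\GW}{{\sf GW}}
\newcommand{\PP}{{\sf P}}
\newcommand{\EE}{{\sf E}}

\title[A short proof of prune invariance]{A short proof of prune invariance for exponential Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kovchegov and Zaliapin showed that the critical binary Galton-Watson tree with exponential edge lengths is invariant, up to a change of scale, under generalized dynamical pruning with any monotone pruning function.
We give a short proof, based on postponing the series reduction.
Before that reduction, the pruned tree has the same edge length distribution as the initial tree, by lack of memory, and its offspring distribution is $(p/2,\,1-p,\,p/2)$, where $p$ is the survival probability.
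Merging edges then gives the theorem.
No equation has to be solved and no integral transform is used.
The same steps recover the known formula for every critical or subcritical offspring distribution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Pruning, which cuts a tree back from the leaves toward the root, is a basic means of expressing self-similarity of random trees.
The critical binary Galton-Watson tree reproduces itself under several such operations, among them erasure at unit speed \cite{Neveu86} and Horton pruning \cite{BWW00}.
Kovchegov and Zaliapin \cite{KZ} brought these examples under one definition.
Their \emph{generalized dynamical pruning} deletes every point whose descendant tree is too small, as measured by a monotone function $\varphi$.
Their main result \cite[Theorem~2]{KZ} concerns the critical binary tree $\GW(\lambda)$ whose edge lengths are exponential with parameter $\lambda$.
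If this tree survives the pruning with probability $p$, then the pruned tree conditioned on survival is $\GW(\lambda p)$, whatever the choice of $\varphi$.
This note gives a short self-contained proof of that result in full generality (Section~\ref{sec:PI}, Theorem~\ref{thm:main}).

\subsection{Pruning before series reduction}
An edge of the pruned tree is assembled from a random number of initial edges, and the last of these may be cut at a point that depends on everything above it.
This makes its length awkward to compute directly.
We therefore examine the pruned tree while the old vertices are still in place.
At that stage the surviving part of an edge is exponential with the \emph{original} parameter $\lambda$.
A single identity shows this for cut and uncut edges alike.
Pruning thus changes only the offspring distribution, which is found by counting surviving offspring.
The factor $p$ in the edge parameter appears when the vertices with one offspring are finally erased.

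\medskip

Section~\ref{sec:pruning} defines the pruning and discusses earlier proofs.
Section~\ref{sec:GWT} proves the invariance theorem and then treats other offspring distributions.
Closing comments are in Section~\ref{sec:discussion}.

\section{Generalized dynamical pruning}
\label{sec:pruning}

\subsection{Trees}
All trees here are finite and rooted, with positive edge lengths and a left-to-right order among siblings.
A tree is also viewed as a metric space, so its points include the interior points of edges.
The \emph{empty tree} $\phi$ consists of the root $\rho$ alone.
A tree is \emph{reduced} if no vertex other than the root has exactly one offspring.
\emph{Series reduction} erases all such vertices and adds up the lengths of the edges that merge.
The space of reduced binary trees is denoted by $\Lp$.

A tree is \emph{planted} if exactly one edge, the \emph{stem}, meets the root.
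We write a planted tree as
\[T=[X;C],\]
where $X$ is the length of the stem, and the \emph{crown} $C=(T_1,\dots,T_k)$ is the ordered list of planted trees growing from the top of the stem.
The list is empty when $T$ is a single edge.

\subsection{The pruning operator}
The descendants of a point $x\in T$, with $x$ itself as root, form a tree $\Delta_{x,T}$.
Following \cite{KZ}, write $T'\preceq T$ if there is a distance-preserving map $f:T'\to T$ whose image consists of descendants of $f(\rho)$.
Fix $t>0$ and a function $\varphi:\Lp\to\mathbb{R}^+$ that is non-decreasing with respect to $\preceq$.
Call a point $x\ne\rho$ \emph{kept} if
\[\varphi(\Delta_{x,T})\ge t.\]
If $y$ descends from $x$, the inclusion map gives $\Delta_{y,T}\preceq\Delta_{x,T}$. Hence
\begin{equation}\label{eq:her}
\text{every non-root ancestor of a kept point is kept.}
\end{equation}

The root and the kept points therefore form a subtree of $T$, possibly lacking the tips of its branches.
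We add these tips and denote the result by $\widehat T$.
Vertices of $T$ that lie in $\widehat T$ remain vertices, so $\widehat T$ need not be reduced.
The \emph{generalized dynamical pruning} $\St(\varphi,T)\in\Lp$ is the series reduction of $\widehat T$.
We say that $T$ \emph{survives} if it has a kept point, that is, if $\St(\varphi,T)\ne\phi$.

\begin{ex}
Taking for $\varphi$ the height gives erasure at unit speed, and taking the Horton-Strahler order minus one gives Horton pruning.
The total length is the choice used in \cite{KZ} to describe ballistic annihilation.
\end{ex}

\begin{lem}[{\bf Pruning at the stem}]
\label{lem:stem}
Let $T=[X;C]$, and let $Y$ be the length of the kept part of the stem.
\begin{itemize}
\item[(a)] For $h\ge0$, we have $Y>h$ if and only if $X>h$ and $[X-h;C]$ survives. In particular, $T$ survives if and only if $Y>0$.
\item[(b)] If some member of $C$ survives, so does $T$. Whenever $T$ survives, $\widehat T=[Y;\widehat C]$, where $\widehat C$ lists in order the trees $\widehat T_i$ for the surviving members $T_i$ of $C$.
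\end{itemize}
\end{lem}

\begin{proof}
Whether a point is kept depends only on its descendant tree.
So a non-root point of the subtree $[X-h;C]$, or of $T_i$, is kept in that subtree exactly when it is kept in $T$.
By \eqref{eq:her}, $Y>h$ means that $X>h$ and that some kept point lies strictly above the stem point at height $h$. This is (a).
If some $T_i$ survives, then the whole stem is kept by \eqref{eq:her}, and $\widehat C$ grows from its top.
If none survives, all kept points are on the stem. This gives (b).
\end{proof}

\subsection{Relation to earlier proofs}
The proof in \cite{KZ} works with the reduced tree throughout; see also the survey \cite[Section~9.5]{KZsurvey}.
It splits the event that the pruned stem has length at most $h$ into four sub-events and obtains an integral equation.
That equation is differentiated and then solved with characteristic functions.
A second equation gives the branching probability.
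Below, the identity \eqref{eq:key} replaces the four cases, and neither equation arises.
The same identity supplies the independence of stem and crown, which is needed to pass from the stem to the whole tree.

Duquesne and Winkel \cite[Theorem~2.18]{DW19} proved that \emph{hereditary reduction} preserves the class of Galton-Watson real trees, for general offspring distributions.
They work in the Gromov-Hausdorff space of real trees; a recent analogue for measured trees is in \cite{DW26}.
Kovchegov, Xu and Zaliapin \cite{KXZ} observed that this theorem covers generalized dynamical pruning with Borel $\varphi$, and gave a separate proof for finite trees in an appendix.
The step-by-step comparison above is with \cite{KZ} only.
However, Theorem~\ref{thm:general} shows that the finite-tree statement of \cite{DW19,KXZ} follows from our three steps as well, with no real trees and no characterization theorem for branching processes.

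The individual tools are not new.
Decomposition at the first vertex is already used in \cite{KZ}.
Surviving offspring are counted as in the classical decomposition of a supercritical tree \cite[Proposition~5.28]{LP}.
Passing through an unreduced subtree is familiar from Bernoulli leaf coloring \cite{DW07}, where edges are kept or deleted whole.
Geometric sums of exponential edges are a standard device, and appear for pruning by length in the proof of \cite[Theorem~6(iv)]{KZ}.
The contribution of this note is to obtain the law of the unreduced tree first, from \eqref{eq:key}, and to read off the theorem from it.

\section{Dynamical pruning of exponential Galton-Watson trees}
\label{sec:GWT}

\subsection{The trees $\GW(q,\lambda)$ and $\GW(\lambda)$}

\begin{Def}[{\bf Exponential Galton-Watson tree}]
\label{def:GW}
Let $\lambda>0$, and let $q=(q_0,q_1,\dots)$ be a probability distribution.
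A finite random planted tree $T=[X;C]$ has law $\GW(q,\lambda)$ if
\begin{itemize}
\item[(i)] $X$ is exponential with parameter $\lambda$ and independent of $C$;
\item[(ii)] $C$ has $k$ members with probability $q_k$, and given $k$ these are independent copies of $T$.
\end{itemize}
When $q_0=q_2=1/2$ we write $\GW(\lambda)$.
\end{Def}

By induction on the number of edges, (i) and (ii) determine the law of $T$.
Its shape is a planar Galton-Watson tree with offspring distribution $q$, and given the shape the edge lengths are i.i.d.\ exponential with parameter $\lambda$.
Such a finite tree exists when $q_1<1$ and $\sum_k kq_k\le1$.
Siblings are exchangeable, so $\GW(\lambda)$ is the symmetrically oriented tree considered in \cite{KZ}.

\subsection{Invariance of $\GW(\lambda)$}
\label{sec:PI}
To condition on survival, one needs survival to be an event of positive probability.
This is implicit in the statement in \cite{KZ}, and we assume nothing further.
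Lemma~\ref{lem:stem} then shows that $Y$ and, by induction on the number of edges, $\widehat T$ are measurable.

\begin{thm}[{\bf Prune invariance} \cite{KZ}]
\label{thm:main}
Let $T$ have law $\GW(\lambda)$, let $\varphi:\Lp\to\mathbb{R}^+$ be monotone non-decreasing, and let $t>0$.
Suppose that $p=\PP(\St(\varphi,T)\ne\phi)>0$.
Then, conditioned on $\St(\varphi,T)\ne\phi$, the tree $\St(\varphi,T)$ has law $\GW(\lambda p)$.
\end{thm}

\begin{proof}
Write $T=[X;C]$, and let $\PP^*$ denote probability conditioned on survival of $T$.

\medskip
\noindent{\bf Step 1: the stem.}
Given $X>h$, the pair $(X-h,C)$ has the law of $(X,C)$.
So by Lemma~\ref{lem:stem}(a), for every $h\ge0$ and every measurable set $B$ of crowns,
\begin{equation}\label{eq:key}
\PP(Y>h,\ C\in B)=e^{-\lambda h}\,\PP(Y>0,\ C\in B).
\end{equation}
Divide by $p=\PP(Y>0)$.
Under $\PP^*$, the length $Y$ is thus exponential with parameter $\lambda$ and independent of $C$, hence of $\widehat C$.

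\medskip
\noindent{\bf Step 2: the crown.}
Let $N$ be the number of surviving members of $C$.
Then $\PP(N=2)=p^2/2$ and $\PP(N=1)=p(1-p)$.
Both events imply that $T$ survives, so
\begin{equation}\label{eq:N}
\PP^*(N=2)=\frac p2,\qquad \PP^*(N=1)=1-p,\qquad \PP^*(N=0)=\frac p2,
\end{equation}
the last value by subtraction.
For the same reason, given $N=k\ge1$ the conditioning on survival of $T$ is redundant.
The $k$ surviving members of $C$ are then independent, each distributed as $T$ conditioned on survival.
Together with Step~1, this says that under $\PP^*$ the tree $\widehat T=[Y;\widehat C]$ satisfies Definition~\ref{def:GW} with parameter $\lambda$ and offspring distribution \eqref{eq:N}.

\medskip
\noindent{\bf Step 3: series reduction.}
Climb $\widehat T$ from the root to the first leaf or branch point.
The climb takes exactly $n$ edges and ends at a leaf with probability $(1-p)^{n-1}p/2$, and likewise for a branch point.
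Its length $y$ is then a sum of $n$ independent exponential variables.
Each of the two endings therefore has density
\begin{equation}\label{eq:geom}
\sum_{n\ge1}(1-p)^{n-1}\,\frac p2\cdot\frac{\lambda^n y^{n-1}}{(n-1)!}\,e^{-\lambda y}
=\frac12\cdot\lambda p\,e^{-\lambda p y}.
\end{equation}
A branch point carries two copies of $\widehat T$, independent of each other and of the climb.
Hence the series reduction of $\widehat T$ satisfies Definition~\ref{def:GW} with parameter $\lambda p$ and $q_0=q_2=1/2$.
\end{proof}

\subsection{Other offspring distributions}
Theorem~\ref{thm:main} is now proved.
To show the reach of the argument, we apply it to non-binary trees.
Here $\varphi$ is a monotone function on all reduced trees, and Lemma~\ref{lem:stem} holds as written.

\begin{thm}[{\bf General offspring distribution} \cite{DW19,KXZ}]
\label{thm:general}
Let $T$ have law $\GW(q,\lambda)$, where $q_1=0$ and $\sum_k kq_k\le1$, and let $Q$ be the generating function of $q$.
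Suppose that $T$ survives with probability $p>0$, and put $\theta=1-Q'(1-p)$.
Then, conditioned on survival, $\St(\varphi,T)$ has law $\GW(g,\lambda\theta)$, where $g$ has generating function
\[G(z)=z+\frac{Q(1-p+pz)-(1-p+pz)}{p\,\theta}.\]
\end{thm}

\begin{proof}
Step~1 is unchanged.
In Step~2 we have $\EE[z^N]=Q(1-p+pz)$, and $1-z^N$ vanishes unless $T$ survives.
So under $\PP^*$ the tree $\widehat T$ has law $\GW(\widehat q,\lambda)$, where $\widehat q$ has generating function
\[\widehat Q(z)=1-\frac{1-Q(1-p+pz)}{p}.\]
In particular $\widehat q_1=Q'(1-p)=1-\theta$, and $\theta>0$ because $Q'(1-p)\le 1-p$.
In Step~3, the sum \eqref{eq:geom} for a climb that ends with $k\ne1$ offspring becomes $(\widehat q_k/\theta)\cdot\lambda\theta e^{-\lambda\theta y}$.
The reduced tree thus has edge parameter $\lambda\theta$ and offspring generating function $(\widehat Q(z)-(1-\theta)z)/\theta=G(z)$.
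\end{proof}

\begin{rem}
For $Q(z)=z+(1-z)^\gamma/\gamma$ with $1<\gamma\le2$, substitution gives $G=Q$ and $\theta=p^{\gamma-1}$.
This is the known prune invariance of the stable, or invariant, Galton-Watson trees \cite{DW19,KXZ}.
\end{rem}

\section{Discussion}
\label{sec:discussion}

The proof shows why $\varphi$ enters the answer only through $p$.
The fate of a point is decided by what lies above it, while an exponential stem forgets how much of it lies below.
The position of a cut therefore leaves no trace in \eqref{eq:key}.
The probability of a leaf is the one quantity that seems to require knowledge of $\varphi$, and in \eqref{eq:N} it is obtained by subtraction.

Monotonicity was used only through \eqref{eq:her}.
Both theorems therefore hold for any measurable rule that keeps a point according to its descendant tree and satisfies \eqref{eq:her}, including rules that distinguish left from right.
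Computing $p$ for a particular $\varphi$ is a separate question; for height, length and Horton-Strahler order it is answered in \cite[Theorem~3]{KZ}.

\end{document}
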